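\documentclass[letterpaper, reqno, 11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fz}{\bbF[\![z]\!]}
\newcommand{\Kz}{\bbF(\!(z)\!)}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}

\numberwithin{equation}{section}
\newtheorem{thmnr}{Theorem}[section]
\newtheorem{propnr}[thmnr]{Proposition}
\newtheorem{lemnr}[thmnr]{Lemma}
\newtheorem{cornr}[thmnr]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnnr}[thmnr]{Definition}
\newtheorem{rmknr}[thmnr]{Remark}
\newtheorem{exnr}[thmnr]{Example}
\newtheorem{ques}[thmnr]{Question}

\begin{document}

\title{A finitely non-co-Hopfian group without nilpotent structure}
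\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is finitely non-co-Hopfian if it is isomorphic to a proper subgroup of finite index. Van Limbeek proved that, in a finitely generated group, a chain of normal finite-index copies of the group comes from a virtually abelian quotient. He asked whether all finitely non-co-Hopfian groups can be classified in terms of nilpotent groups in a similar way. We show that they cannot. We construct a Kazhdan group with a proper finite-index self-embedding such that the chain of iterated images becomes stationary in every proper quotient, while every nontrivial subnormal subgroup contains a nonabelian free group. Thus no nilpotent, or even amenable, section of the group accounts for the self-embedding. The same group is scale-invariant and has trivial amenable radical.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
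\label{sec:intro}

\subsection{Main result}
A group $\Gamma$ is \emph{finitely non-co-Hopfian} if there is an embedding $\varphi:\Gamma\hookrightarrow\Gamma$ whose image is a proper subgroup of finite index. Setting $\Gamma_k:=\varphi^k(\Gamma)$ gives a chain
\begin{equation}
\Gamma=\Gamma_0\supsetneq\Gamma_1\supsetneq\Gamma_2\supsetneq\dots
\label{eq:chain}
\end{equation}
of finite-index copies of $\Gamma$. Its \emph{core} is the largest normal subgroup of $\Gamma$ contained in every $\Gamma_k$. We always take $\Gamma$ to be finitely generated.

A number of results tie such chains to nilpotent groups. The fundamental group of a closed manifold with an expanding self-map is virtually nilpotent, by the work of Franks and Gromov \cite{Gro81}. Van Limbeek proved that if every $\Gamma_k$ is normal, then $\Gamma/\bigcap_k\Gamma_k$ is nilpotent and virtually abelian \cite[Theorem 1.1]{vL21}. Hurder, Lukina and van Limbeek proved that $\Gamma$ is virtually nilpotent modulo the core whenever a certain profinite group attached to $\varphi$, the discriminant, is finite \cite{HLvL21}.

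After profinite completion no hypothesis is needed. Reid showed that $\widehat\Gamma$ has a closed normal pronilpotent subgroup $C$ that is transitive on each of the sets $\Gamma/\Gamma_k$ \cite{Rei14}. By a theorem of Gl\"ockner and Willis \cite{GW21}, $C$ is in fact nilpotent.

Van Limbeek asked whether finitely non-co-Hopfian groups can be classified in terms of nilpotent groups, in the manner of his theorem for normal chains \cite[Question 1.3]{vL21}. He suggested that one should at least be able to find a nontrivial nilpotent normal subgroup in some quotient of $\Gamma$. Reid's theorem already provides such a subgroup in a finite quotient, so the issue is whether a nilpotent group can be found that accounts for the chain. The next definition is a very weak way of asking for this.

\begin{dfnnr}
A \emph{section} of $\Gamma$ is a quotient $H/K$, where $H$ is subnormal in a finite-index subgroup of $\Gamma$ and $K$ is normal in $H$. The section \emph{carries the chain} \eqref{eq:chain} if
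$$[H:K(H\cap\Gamma_k)]\longrightarrow\infty\qquad\text{as }k\to\infty.$$
\label{dfn:carry}
\end{dfnnr}

In other words, the images of the groups $H\cap\Gamma_k$ in $H/K$ should not stabilize. The indices in Definition \ref{dfn:carry} multiply along a subnormal series, so every finite subnormal series of $\Gamma$ has a factor that carries the chain. In the theorems of \cite{Gro81,vL21,HLvL21} quoted above, and in the examples of \cite{NP11,vL21}, a nilpotent section carries the chain. Any classification of the kind proposed would have to produce such a section in general. Our main result is that there need not be one.

\begin{thmnr}
There is a finitely generated group $\Gamma$ with Kazhdan's property (T), and an embedding $\varphi:\Gamma\hookrightarrow\Gamma$ onto a proper subgroup of finite index, with the following properties. Write $\Gamma_k:=\varphi^k(\Gamma)$.
\begin{enumerate}[(i)]
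\item Every nontrivial subnormal subgroup of a finite-index subgroup of $\Gamma$ contains a nonabelian free group.
\item For every nontrivial normal subgroup $N$ of $\Gamma$, the chain $(N\Gamma_k)_k$ is eventually constant.
\item A section $H/K$ carries the chain $(\Gamma_k)_k$ if and only if $K=1$ and $H\neq1$.
\end{enumerate}
In particular, no amenable section of $\Gamma$ carries the chain.
\label{thm:main}
\end{thmnr}

Each of (i) and (ii) holds in some familiar example (see Section \ref{sec:ex}). Together they leave no room for a nilpotent group, either as a subgroup or after passing to a quotient.

\begin{cornr}
Let $\Gamma$ and $\varphi$ be as in Theorem \ref{thm:main}. The chain $(\Gamma_k)_k$ has trivial core. If $\varphi$ induces an injective endomorphism of a proper quotient of $\Gamma$, then this endomorphism is an automorphism. Hence no quotient of $\Gamma$ on which $\varphi$ induces a proper self-embedding has a nontrivial nilpotent normal subgroup.
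\label{cor:quotient}
\end{cornr}

\begin{rmknr}
By Corollary \ref{cor:quotient}, $\Gamma$ acts faithfully on the coset tree of the chain. Its closure in the automorphism group of the tree has a nilpotent normal subgroup that is transitive on the boundary, namely the image of Reid's group $C$. By (i), this subgroup meets $\Gamma$ trivially. So the nilpotent structure is present in the completion, but none of it descends to $\Gamma$.
\end{rmknr}

Our group does have proper quotients with infinite abelian normal subgroups (see Remark \ref{rmk:quot}). Theorem \ref{thm:main} says that these are unrelated to $\varphi$. We do not know whether they can be avoided altogether, and we leave the following open.

\begin{ques}
Can a group as in Theorem \ref{thm:main} be just infinite? Can it be finitely presented?
\end{ques}

\subsection{Self-embeddings of rings}
The group in Theorem \ref{thm:main} is the elementary matrix group $\EL_3(R)$ over an explicit ring $R$, and $\varphi$ is induced by an endomorphism of $R$. Most of our work goes into the following analogue of Theorem \ref{thm:main} for rings. Recall that a ring is \emph{prime} if the product of any two nonzero ideals is nonzero. A prime ring has no nonzero nilpotent ideals.

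\begin{thmnr}
There is a finitely generated prime $\bbF_2$-algebra $R$, and an embedding $\theta:R\hookrightarrow R$ onto a unital subring of index $4$, such that for every nonzero ideal $J$ of $R$ the chain $(J+\theta^k(R))_k$ is eventually constant.
\label{thm:ring}
\end{thmnr}

\subsection{Scale-invariant groups}
Following Benjamini, an infinite finitely generated group is \emph{scale-invariant} if it has a descending chain of finite-index subgroups, all isomorphic to it, with finite intersection. Benjamini conjectured that such groups are virtually nilpotent. Nekrashevych and Pete disproved this with lamplighter groups, solvable Baumslag--Solitar groups and affine groups \cite{NP11}. Each of these has an infinite abelian normal subgroup, from which the chain is built. It turns out that this remnant of Benjamini's conjecture is not necessary either.

\begin{cornr}
There is a scale-invariant group with property (T) that has no nontrivial amenable subnormal subgroup.
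\label{cor:scale}
\end{cornr}

\begin{rmknr}
The chain in Corollary \ref{cor:scale} consists of conjugates of the groups $\Gamma_k$. The intersection of the $\Gamma_k$ themselves is infinite. So our example has no bearing on strong scale-invariance, for which see \cite{NP11,Der22,DP25}.
\end{rmknr}

\subsection{Outline of the proof of Theorem \ref{thm:main}}
Write $\bbF:=\bbF_2$. If $B$ is a finitely generated $\bbF$-algebra and $I$ is a finitely generated left ideal of $B$, then
$$R=\begin{pmatrix}\bbF+I&B\\ I&B\end{pmatrix}$$
is a finitely generated subring of $M_2(B)$. Rings of this shape are familiar from the theory of idealizers \cite{Rob72}. Suppose that an element $z\in B$ with $zB=Bz$ acts on $B/I$ surjectively, with finite nonzero kernel. Then conjugation by $z$, corrected by an elementary matrix, carries $R$ onto a proper subring of finite index. The module $B/I$ plays a role similar to that of the finitely presented non-Hopfian quotient of Abels' group \cite{Abe79}.

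The chain of subrings obtained in this way is detected by a very small $B$-module, namely $\Fz$. The difficulty is to make this module faithful while keeping $I$ finitely generated. We take $B$ to be a ring of operators on $\Fz$, generated by multiplication by certain rational functions of $x=1+z$ and by the substitutions $x\mapsto x^{1/3}$ and $x\mapsto x^{1/5}$. The ideal $I$ has nine explicit generators. The fact that the two substitutions commute supplies enough relations among these generators to make the kernel of $z$ finite. This use of a second commuting operator is reminiscent of Baumslag's finitely presented metabelian group \cite{Bau72}. An explicit module shows that the kernel is nonzero. Both arguments are in Section \ref{sec:ideal}.

In Section \ref{sec:ring} we construct $\theta$ and prove Theorem \ref{thm:ring}. In Section \ref{sec:subnormal} we show that every nontrivial subnormal subgroup of $\EL_3(R)$ contains the elementary matrices over a nonzero ideal. The method is the classical one of taking commutators with transvections, as in \cite{Bas64,Vas81}. Theorem \ref{thm:main} and its corollaries are deduced in Section \ref{sec:proofs}.

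\section{Two examples}
\label{sec:ex}

We illustrate Definition \ref{dfn:carry} with two known groups, each of which has one of the properties (i) and (ii) of Theorem \ref{thm:main}. They are not used in the proofs. In the first, the chain is carried by an abelian normal subgroup.

\begin{exnr}
Let $\Gamma:=\bbZ^3\rtimes\SL_3(\bbZ)$ and $\varphi(a,g):=(2a,g)$. The subgroup $\bbZ^3$ is its own centralizer, so every nontrivial normal subgroup $N$ meets it, and therefore contains $m\bbZ^3$ for some $m\geq1$. Since $m\bbZ^3+2^k\bbZ^3$ is eventually constant, so is $N\Gamma_k$. Thus (ii) holds. However (i) fails, and $\bbZ^3$ carries the chain.
\end{exnr}

In the second, the chain is carried by an abelian quotient.

\begin{exnr}
This is \cite[Example 2.2]{vL21}. Let $\Lambda_i:=\langle x_i,t_i\mid t_ix_it_i^{-1}=x_i^2\rangle$ for $i=1,2$, and let
$$\Gamma:=(\Lambda_1\ast\Lambda_2)\rtimes\langle y\rangle,$$
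where $y$ acts on $\Lambda_i$ as conjugation by $x_i$. Conjugating $\Lambda_i$ by $t_i$ and sending $y$ to $y^2$ defines a self-embedding of index two. The group $\Gamma$ is torsion-free and is an amalgam over $\langle y\rangle$, and $\langle y\rangle\cap t_1\langle y\rangle t_1^{-1}=1$. Hence $\Gamma$ is acylindrically hyperbolic \cite{MO15}. This property passes to finite-index subgroups and to infinite normal subgroups \cite{MO15,Osi16}, so (i) holds. However (ii) fails, because the chain is pulled back from the quotient $\langle y\rangle\cong\bbZ$.
\end{exnr}

\section{Preliminaries}
\label{sec:prelim}

Rings are associative and unital, and ideals are two-sided unless we say otherwise. We write $[g,h]=ghg^{-1}h^{-1}$, and $E_{ij}$ denotes a matrix unit.

\subsection{Elementary groups}
For a ring $R$, the group $\EL_3(R)$ is generated by the matrices $e_{ij}(r):=1+rE_{ij}$ with $i\neq j$ and $r\in R$. For an ideal $J$, let $\EL_3(J)$ be the subgroup generated by the $e_{ij}(r)$ with $r\in J$, and let $\EL_3(R,J)$ be its normal closure in $\EL_3(R)$. We use three known results.

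\begin{thmnr}[{Ershov--Jaikin-Zapirain \cite{EJZ10}}]
If $R$ is a finitely generated ring, then $\EL_3(R)$ is finitely generated and has property (T).
\label{thm:ejz}
\end{thmnr}

\begin{propnr}[{See \cite{Vas81}}]
For any ring $R$ and ideal $J$, the group $\EL_3(R,J)$ is generated by the elements $e_{ji}(c)e_{ij}(a)e_{ji}(-c)$ with $a\in J$ and $c\in R$.
\label{prop:vas}
\end{propnr}

\begin{propnr}[{See \cite{KS09}}]
The Steinberg group $\St_3(S)$ of a finite ring $S$ is finite.
\label{prop:st}
\end{propnr}

These have the following standard consequences.

\begin{lemnr}
Let $J$ be an ideal of a ring $R$.
\begin{enumerate}[(i)]
\item $\EL_3(R,J^2)\subseteq\EL_3(J)$.
\item If $R$ is a finitely generated $\bbF$-algebra and $J$ has finite index in $R$, then $\EL_3(J)$ has finite index in $\EL_3(R)$.
\end{enumerate}
\label{lem:index}
\end{lemnr}

\begin{proof}
For distinct $i,j,k$, and for $a,a'\in J$ and $c\in R$, we have
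$$e_{ji}(c)e_{ij}(aa')e_{ji}(-c)=[e_{jk}(ca)e_{ik}(a),\,e_{kj}(a')e_{ki}(-a'c)]\in\EL_3(J).$$
So (i) follows from Proposition \ref{prop:vas}.

A left ideal of finite codimension in a finitely generated algebra is finitely generated. Hence in (ii) the $R/J$-module $J/J^2$ is finite, and so is the ring $R/J^2$. The group $\EL_3(R)/\EL_3(R,J^2)$ is a quotient of $\St_3(R/J^2)$, and is therefore finite. Now apply (i).
\end{proof}

\subsection{Skew polynomials}
Let $L:=\bbF(x)$. Let $P$ be the ring obtained by adjoining to $L$ two elements $u,v$ subject to
\begin{equation}
uv=vu,\qquad f(x)\,u=u\,f(x^3),\qquad f(x)\,v=v\,f(x^5)\qquad(f\in L).
\label{eq:rel}
\end{equation}
The monomials $u^av^b$ form a basis of $P$ as a right $L$-vector space. Comparing leading terms shows that $P$ is a domain.

\begin{lemnr}\mbox{}
\begin{enumerate}[(i)]
\item An element of $P$ that commutes with $x$ and $u$ lies in $\bbF$.
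\item For every $3\times6$ matrix $Y$ over $P$ there is a nonzero column $\eta$, with entries in $\bigoplus_{a,b}u^av^b\,\bbF[x]$, such that $Y\eta=0$.
\end{enumerate}
\label{lem:skew}
\end{lemnr}

\begin{proof}
Since $xu^av^b=u^av^bx^{3^a5^b}$, the centralizer of $x$ is $L$. If $f\in L$ commutes with $u$, then $f(x)=f(x^3)$, so $f$ is constant. This proves (i).

For (ii), let $P_n$ be the right $L$-span of the $u^av^b$ with $a+b\leq n$. It has dimension $\binom{n+2}{2}$. If the entries of $Y$ lie in $P_m$, then $Y$ defines a right $L$-linear map $P_n^6\to P_{n+m}^3$. For large $n$ this map has a nonzero kernel. Take a nonzero vector in the kernel and multiply it on the right by a common denominator of its coefficients.
\end{proof}

Put $z:=x+1$, so that $L\subseteq\Kz$. Since $1+z\Fz$ is a pro-$2$ group, the power $x^r\in1+z\Fz$ is defined for every $r\in\bbZ[1/15]$. Let $U$ and $V$ be the continuous automorphisms of the field $\Kz$ with
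$$U(x)=x^{1/3},\qquad V(x)=x^{1/5}.$$
They preserve each subgroup $z^k\Fz$. We make $\Kz$ into a left $P$-module by letting $L$ act by multiplication, $u$ by $U$ and $v$ by $V$. Every element of $P$ acts continuously.

\begin{lemnr}
A nonzero element of $P$ does not annihilate $\bbF[z]$.
\label{lem:faithful}
\end{lemnr}

\begin{proof}
Such an element acts as a nontrivial linear combination, with coefficients in $\Kz$, of the maps $U^aV^b$. Their restrictions to $\bbF[z]=\bbF[x]$ are distinct ring homomorphisms. By Dedekind's lemma they are linearly independent.
\end{proof}

\section{A left ideal with a subideal of index two}
\label{sec:ideal}

Let $c_3:=(x^3+1)/z$ and $c_5:=(x^5+1)/z$. These are polynomials that take the value $1$ at $x=1$. Define
$$B:=\text{the subring of $P$ generated by } x,\ c_3^{-1},\ c_5^{-1},\ u,\ v.$$
Each $z^k\Fz$ is a $B$-submodule of $\Kz$. By \eqref{eq:rel},
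$$z^{\pm1}uz^{\mp1}=u\,c_3^{\pm1},\qquad z^{\pm1}vz^{\mp1}=v\,c_5^{\pm1}.$$
So conjugation by $z$ is an automorphism of $B$, and $zB=Bz$ is an ideal.

The coefficients of every element of $B$ are regular at $x=1$. Evaluating them there gives a ring homomorphism
$$\eps:B\to\bbF[u,v]$$
onto the commutative polynomial ring. Modulo $zB$, each of $x$, $c_3^{-1}$ and $c_5^{-1}$ is congruent to $1$. Hence $B=\bbF[u,v]+zB$ and $\ker\eps=zB$.

Consider the following nine elements of $B$:
\begin{align*}
\alpha_0&:=(u+1)^2, & \alpha_i&:=ux^i\quad(1\leq i\leq2),\\
\beta_0&:=(v+1)^2, & \beta_j&:=vx^j\quad(1\leq j\leq4),\\
\delta&:=(u+1)(v+1).
\end{align*}
Let $I_0$ be the left ideal of $B$ generated by all the $\alpha_i$ and $\beta_j$, including $\alpha_0$ and $\beta_0$. Set
$$I:=I_0+B\delta,\qquad I_1:=I_0+zI.$$
Since $zB=Bz$, both $zI$ and $I_1$ are left ideals. We will also need the elements
$$\iota:=\alpha_0+u\alpha_1=1+u^2z,\qquad \iota':=\beta_0+v\beta_1=1+v^2z.$$
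They lie in $I_0$, and $\eps(\iota)=\eps(\iota')=1$.

This section establishes two facts: $I_1\cap zB=zI$, and $I_1$ has index two in $I$. The first comes from relations among the generators.

\begin{propnr}
We have $I_1\cap zB=zI$.
\label{prop:syzygy}
\end{propnr}

\begin{proof}
For $r\in I$, write $\bar r$ for its class in $I/zI$. This quotient is a module over $B/zB=\bbF[u,v]$, with $\overline{br}=\eps(b)\bar r$ for $b\in B$. We claim that
\begin{equation}
\eps(\alpha_i)\,\bar\beta_j=\eps(\beta_j)\,\bar\alpha_i\qquad(0\leq i\leq2,\ 0\leq j\leq4).
\label{eq:koszul}
\end{equation}
Note that if $n=3q+i$ with $q\geq0$ and $i\in\{1,2\}$, then $ux^n=x^q\alpha_i$, so $\overline{ux^n}=\bar\alpha_i$. In the same way, $\overline{vx^n}=\bar\beta_j$ if $n\geq0$ has residue $j\neq0$ modulo $5$. There are four cases.

Suppose $i,j\neq0$. Choose $n\geq0$ with $n\equiv i\bmod3$ and $n\equiv j\bmod5$. The identity $u\cdot vx^n=v\cdot ux^n$ gives
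\begin{equation}
u\bar\beta_j=v\bar\alpha_i\qquad(i,j\neq0).
\label{eq:mixed}
\end{equation}

Suppose $i\neq0$ and $j=0$. We have $\alpha_i\beta_0=v^2\cdot ux^{25i}+ux^i$. Since $25i\equiv i\bmod3$, this gives $u\bar\beta_0=(v^2+1)\bar\alpha_i$.

Suppose $i=0$ and $j\neq0$. We have $\beta_j\alpha_0=u^2\cdot vx^{9j}+vx^j$. So $v\bar\alpha_0=u^2\bar\beta_{j'}+\bar\beta_j$, where $j'\neq0$ is the residue of $9j$ modulo $5$. By \eqref{eq:mixed}, $u\bar\beta_{j'}=v\bar\alpha_1=u\bar\beta_j$. Hence $v\bar\alpha_0=(u^2+1)\bar\beta_j$.

Finally, the case $i=j=0$ follows from $\alpha_0\beta_0=\beta_0\alpha_0$. This proves \eqref{eq:koszul}.

Now $\iota$ is an $\bbF[u,v]$-linear combination of the $\alpha_i$, and $\eps(\iota)=1$. So \eqref{eq:koszul} gives $\bar\beta_j=\eps(\beta_j)\bar\iota$ for all $j$. Symmetrically, $\bar\alpha_i=\eps(\alpha_i)\bar\iota'$ for all $i$. The first of these identities implies $\bar\iota'=\bar\iota$. Therefore $\bar r=\eps(r)\bar\iota$ for every $r\in I_1$. If $r\in I_1\cap zB$, then $\eps(r)=0$, and so $r\in zI$. The reverse inclusion is clear.
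\end{proof}

To see that $I_1\neq I$, we construct a module containing a vector that is killed by $I_0$ but not by $\delta$. Let $\Omega\subseteq\Kz$ be the union of the fields $\bbF(x^{1/15^n})$. It is a $P$-submodule of $\Kz$.

\begin{propnr}
There is a left $P$-module $\cM$, containing $\Omega$ as a submodule, and an element $\mu\in\cM\setminus\Omega$ such that $I_0\mu=0$ and $\delta\mu=1\in\Omega$.
\label{prop:model}
\end{propnr}

\begin{proof}
The monomials $x^r$ with $r\in\bbZ[1/15]\cap[0,1)$ form a basis of $\Omega$ over $L$. So there are $L$-linear maps $p_3,p_5:\Omega\to\Omega$ such that $p_\ell$ fixes $x^r$ if the denominator of $r$ is prime to $\ell$, and kills $x^r$ otherwise. Put
$$U_0:=p_3U,\qquad V_0:=p_5V.$$
Thus $U_0$ sends $x^r$ to $x^{r/3}$ if $r$ has positive $3$-adic valuation, and to $0$ otherwise. The operator $V_0$ has the same description with $5$ in place of $3$. In particular, both fix $1=x^0$. For $f\in L$ and $\omega\in\Omega$ we have
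$$f\,U_0(\omega)=U_0(f(x^3)\omega),\qquad f\,V_0(\omega)=V_0(f(x^5)\omega),$$
and the same identities hold for $U$ and $V$.

Each of $U,U_0$ commutes with each of $V,V_0$. On monomials this holds because division by $5$ does not change the $3$-adic valuation, and division by $3$ does not change the $5$-adic valuation. It is enough to check monomials, since they span $\Omega$ over $\bbF(x^{15})$, and every composite $S$ in question satisfies $S(f(x^{15})\omega)=fS(\omega)$.

Let $W$ be an $\bbF$-vector space with basis $w_0,w_1$. Define linear maps $A,D:W\to W$ by
$$Aw_0=w_0+w_1,\quad Aw_1=0,\qquad Dw_0=0,\quad Dw_1=w_1.$$
Set $\cM:=\Omega\otimes_\bbF W\otimes_\bbF W$. Let $L$ act on the first factor, and let
\begin{align*}
u&\ \text{ act as }\ U_0\otimes A\otimes1+U\otimes D\otimes1,\\
v&\ \text{ act as }\ V_0\otimes1\otimes A+V\otimes1\otimes D.
\end{align*}
By the above, the relations \eqref{eq:rel} hold, so $\cM$ is a $P$-module. On $\Omega\otimes w_1\otimes w_1$ the elements $u$ and $v$ act as $U$ and $V$. We identify this submodule with $\Omega$.

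Put $\mu:=1\otimes w_0\otimes w_0$. Since $Dw_0=0$ and $U_0(x^i)=0$ for $i=1,2$, we have $\alpha_1\mu=\alpha_2\mu=0$. Likewise $\beta_j\mu=0$ for $1\leq j\leq4$. The subspace $1\otimes W\otimes W$ is invariant under $u$ and $v$. On it, $u+1$ acts as $A+D+1$ on the first copy of $W$, and $v+1$ acts as $A+D+1$ on the second. This map sends $w_0$ to $w_1$ and $w_1$ to $0$. Hence $\alpha_0\mu=\beta_0\mu=0$ and $\delta\mu=1\otimes w_1\otimes w_1$.
\end{proof}

It follows that $I\mu=B\cdot1\subseteq\Omega\cap\Fz$. We obtain a homomorphism of left $B$-modules
$$\partial:I\to\Fz,\qquad\partial(r):=r\mu.$$
It vanishes on $I_0$ and sends $\delta$ to $1$, so its image contains $\bbF[z]$. Also $1\notin I$, because $\mu\notin\Omega$.

\begin{cornr}
We have $I_1=\partial^{-1}(z\Fz)$, and $I_1$ has index two in $I$.
\label{cor:two}
\end{cornr}

\begin{proof}
Since $B/zB=\bbF[u,v]$, we have $B=\bbF+zB+B(u+1)+B(v+1)$. The elements $(u+1)\delta=(v+1)\alpha_0$ and $(v+1)\delta=(u+1)\beta_0$ lie in $I_0$. Hence $I=I_1+\bbF\delta$. Finally, $\partial(I_1)\subseteq z\Fz$ and $\partial(\delta)=1$.
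\end{proof}

\section{Self-embedding of the ring}
\label{sec:ring}

In this section we prove Theorem \ref{thm:ring}. Define
$$\cI:=\begin{pmatrix}I&B\\ I&B\end{pmatrix},\qquad R:=\bbF\cdot1\oplus\cI=\begin{pmatrix}\bbF+I&B\\ I&B\end{pmatrix}.$$
Since $\cI$ is a left ideal of $M_2(B)$, the set $R$ is a subring.

\begin{lemnr}
The ring $R$ is finitely generated.
\label{lem:fg}
\end{lemnr}

\begin{proof}
Take the elements $E_{12}$ and $E_{22}$, the elements $bE_{22}$ where $b$ runs over the five generators of $B$, and the elements $rE_{21}$ where $r$ runs over the nine generators of $I$. The subring they generate contains $BE_{22}$. Multiplying the $rE_{21}$ on the left by $BE_{22}$, we see that it contains $IE_{21}$. Multiplying on the left by $E_{12}$, we see that it contains $BE_{12}$ and $IE_{11}$.
\end{proof}

For $Y\in\cI$, let $\partial Y\in\Fz^2$ be the result of applying $\partial$ to the first column of $Y$. For $k\geq0$, set
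$$\cI_k:=\{Y\in\cI\mid\partial Y\in z^k\Fz^2\},\qquad R_k:=\bbF\cdot1\oplus\cI_k.$$
Each $\cI_k$ is a left ideal of $M_2(B)$. By Corollary \ref{cor:two}, $\cI_1$ consists of the matrices whose rows lie in $I_1\oplus B$, and $[R:R_1]=4$.

Now consider the matrices
$$h:=\begin{pmatrix}1&0\\ z&1\end{pmatrix}\begin{pmatrix}u^2&1\\ 1&0\end{pmatrix}\in\GL_2(B),\qquad T:=hz=\begin{pmatrix}u^2z&z\\ z\iota&z^2\end{pmatrix}\in\GL_2(P).$$
Since $z$ normalizes $B$, the formula
$$\theta(Y):=TYT^{-1}$$
defines an automorphism of $M_2(B)$.

\begin{propnr}
We have $\theta^k(R)=R_k$ for every $k\geq0$.
\label{prop:theta}
\end{propnr}

\begin{proof}
We first show that, as sets of row vectors,
\begin{equation}
(I_1\oplus B)\,T=zI\oplus zB.
\label{eq:rows}
\end{equation}
Since $u^2z=\iota+1$, for any $r,b\in B$ we have
$$(r,b)\,T=(r+s\iota,\ sz),\qquad\text{where } s:=r+bz.$$
Suppose $r\in I_1$. Then $r+s\iota\in I_1$, and $\eps(r+s\iota)=\eps(r)+\eps(s)=0$. By Proposition \ref{prop:syzygy}, $r+s\iota\in zI$. Also $sz\in Bz=zB$.

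Conversely, let $y\in zI$ and $s\in B$. Put $r:=y+s\iota\in I_1$. Then $r+s=y+su^2z$ lies in $Bz$, say $r+s=bz$. We get $(r,b)T=(y,sz)$. This proves \eqref{eq:rows}.

Applying \eqref{eq:rows} to each row of a matrix gives $\cI_1T=z\cI$. Since $z\cI$ is a left ideal of $M_2(B)$ and $h$ is invertible, $z\cI=hz\cI=T\cI$. Therefore $\theta(\cI)=\cI_1$.

Next let $\nu\in\cM^2$ be the column with entries $\mu$ and $0$. Then $\partial Y=Y\nu$ for $Y\in\cI$. Since $\iota\mu=0$, we have $u^2z\mu=\mu$ and $z\iota\mu=0$, so that $T\nu=\nu$. Hence
$$\partial(\theta Y)=TYT^{-1}\nu=T\,\partial Y\qquad(Y\in\cI).$$
The matrix $T=hz$ maps $z^k\Fz^2$ bijectively onto $z^{k+1}\Fz^2$. Together with $\theta(\cI)=\cI_1$, this gives $\theta(\cI_k)=\cI_{k+1}$. The proposition follows by induction.
\end{proof}

It remains to study the ideals of $R$. This is where we use that $\Fz$ is a faithful module.

\begin{propnr}
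Let $J$ be a nonzero ideal of $R$.
\begin{enumerate}[(i)]
\item There is a nonzero left ideal $\fb\subseteq I$ of $B$ with $M_2(\fb)\subseteq J$.
\item There is $m\geq0$ such that $R_m\subseteq J+R_k$ for all $k$.
\end{enumerate}
\label{prop:ideals}
\end{propnr}

\begin{proof}
Choose $Y\in J$ with a nonzero entry $y=Y_{st}$. For $r,r'\in I$ and any $i,j$, the matrices $rE_{is}$ and $r'E_{tj}$ lie in $R$, and
$$(rE_{is})\,Y\,(r'E_{tj})=ryr'E_{ij}.$$
So (i) holds for the left ideal $\fb:=IyI$, which is nonzero because $B$ is a domain.

For $0\neq r\in I$ we have $\partial(\fb)\supseteq ry\,\partial(I)\supseteq ry\,\bbF[z]$. By Lemma \ref{lem:faithful}, $\partial(\fb)$ contains a nonzero power series, say of order $m$. Since $\partial(\fb)$ is an $\bbF[z]$-module,
$$z^m\Fz\subseteq\partial(\fb)+z^k\Fz\qquad\text{for all }k.$$
Hence for each $X\in\cI_m$ and each $k$ there is $X'\in M_2(\fb)\subseteq J\cap\cI$ with $X-X'\in\cI_k$. This proves (ii).
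\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
The ring $R$ is finitely generated by Lemma \ref{lem:fg}. It is prime by Proposition \ref{prop:ideals}(i), since $B$ is a domain. By Proposition \ref{prop:theta}, $\theta$ restricts to an embedding of $R$ onto the subring $R_1$ of index $4$, and $\theta^k(R)=R_k$. If $J$ is a nonzero ideal and $m$ is as in Proposition \ref{prop:ideals}(ii), then $J+R_k=J+R_m$ for all $k\geq m$.
\end{proof}

\section{Subnormal subgroups}
\label{sec:subnormal}

From now on $\Gamma:=\EL_3(R)$. We regard $\Gamma$ as a subgroup of $\GL_6(B)$, with the six indices grouped into three blocks of two. Elementary matrices of $\GL_6(B)$ are written $t_{ij}(b)$, and the notation $e_{ij}(Y)$ is reserved for elementary matrices of $\GL_3(R)$.

\begin{lemnr}
Let $J$ be a nonzero ideal of $R$. There is a nonzero left ideal $\fb$ of $B$ such that $t_{ij}(\fb)\subseteq\EL_3(J)$ for all distinct $i,j\in\{1,\dots,6\}$. Moreover, $\EL_3(J)$ contains a nonabelian free group.
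\label{lem:level}
\end{lemnr}

\begin{proof}
By Proposition \ref{prop:ideals}(i), $J\supseteq M_2(\fb_0)$ for a nonzero left ideal $\fb_0$. So $t_{ij}(\fb_0)\subseteq\EL_3(J)$ when $i$ and $j$ are in different blocks. If they are in the same block, choose $k$ in another block and use $t_{ij}(bb')=[t_{ik}(b),t_{kj}(b')]$. Thus $\fb:=\fb_0^2$ has the required property.

Choose $0\neq c\in z\fb$. Then $c$ is transcendental over $\bbF$. Otherwise, as $B$ is a domain, $c$ would satisfy a polynomial with constant term $1$, contradicting $\eps(c)=0$. We have $c\bbF[c]\subseteq\fb$. By the usual comparison of degrees, the infinite groups $t_{12}(c\bbF[c])$ and $t_{21}(c\bbF[c])$ generate their free product in $\SL_2(\bbF[c])$. This free product contains a nonabelian free group.
\end{proof}

The main result of this section is the following.

\begin{thmnr}
Let $H$ be a nontrivial subgroup of $\Gamma$ that is normalized by $\EL_3(J)$ for some nonzero ideal $J$ of $R$. Then $H$ contains $\EL_3(J')$ for some nonzero ideal $J'$ of $R$.
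\label{thm:extract}
\end{thmnr}

We produce elements of $H$ of successively simpler shape: one that fixes many vectors (Step 1), a transvection (Step 2), and an elementary matrix (Step 3). We then move the elementary matrix to all positions (Step 4).

\begin{proof}
Let $\fb$ be as in Lemma \ref{lem:level}, and fix $0\neq c\in\fb$. Write $\xi_1,\dots,\xi_6$ for the standard row vectors.

\subsection*{Step 1 (a nontrivial commutator)}
Let $1\neq g\in H$. We claim that $g$ fails to commute with some $t_{ij}(b)$ with $b\in\fb$.

Suppose not. Comparing entries in $g\cdot bE_{ij}=bE_{ij}\cdot g$ shows that $g$ is diagonal, and that $g_{ii}b=bg_{jj}$ for all $i\neq j$ and $b\in\fb$. Hence $g$ is a scalar matrix $\lambda$, and $\lambda$ commutes with every element of $\fb$. For $a\in B$ we have $ac\in\fb$, so $\lambda ac=ac\lambda=a\lambda c$. Thus $\lambda$ is central in $B$. By Lemma \ref{lem:skew}(i), $\lambda=1$, which is a contradiction.

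So there is $t=t_{ij}(b)$, with $b\in\fb$, such that $g_1:=[g,t]$ is a nontrivial element of $H$. Note that $g_1\eta=\eta$ for every column $\eta$ with $\xi_j\eta=0$ and $\xi_jg^{-1}\eta=0$.

\subsection*{Step 2 (a transvection)}
Choose $l$ such that the row $\rho:=\xi_lg_1^{-1}-\xi_l$ is nonzero. By Lemma \ref{lem:skew}(ii), there is a nonzero column $\eta\in B^6$ with
$$\xi_j\eta=\xi_jg^{-1}\eta=\xi_l\eta=0.$$
After replacing $\eta$ by $\eta c$, we may assume that its entries lie in $\fb$. Then
$$s:=1+\eta\xi_l=\prod_{k\neq l}t_{kl}(\eta_k)\in\EL_3(J).$$
Since $g_1\eta=\eta$, we have $g_1sg_1^{-1}=1+\eta(\xi_l+\rho)$ and $(\xi_l+\rho)\eta=\xi_l\eta=0$. Therefore $H$ contains
$$g_2:=[g_1,s]=1+\eta\rho.$$

\subsection*{Step 3 (an elementary matrix)}
We first find in $H$ an element $g_3=1+\eta'\xi_l$ with $\eta'\neq0$ and $\eta'_l=0$. If $\rho_k=0$ for all $k\neq l$, then $g_2$ is already of this form. Otherwise choose $k\neq l$ with $\rho_k\neq0$. Since $\xi_lg_2=\xi_l$, we may take
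$$g_3:=[g_2,t_{kl}(c)]=1+(\eta\rho_kc)\,\xi_l.$$

Now choose $n$ with $\eta'_n\neq0$, and choose $q\neq n$ outside the block containing $l$. Then
$$[t_{qn}(c),g_3]=t_{ql}(c\eta'_n)$$
is a nontrivial element of $H$. As $q$ and $l$ lie in different blocks, this element has the form $e_{ab}(Y)$ for some distinct $a,b\in\{1,2,3\}$ and some $Y\neq0$. Since it belongs to $\Gamma$, we have $Y\in R$.

\subsection*{Step 4 (end of the proof)}
For distinct $a,b,d\in\{1,2,3\}$, and for $X\in R$ and $Z\in J$, we have
$$[e_{da}(Z),e_{ab}(X)]=e_{db}(ZX),\qquad[e_{ab}(X),e_{bd}(Z)]=e_{ad}(XZ).$$
So an elementary matrix in $H$ can be moved to a new row at the cost of a factor from $J$ on the left, or to a new column at the cost of a factor from $J$ on the right. After one move of each kind, we find that $H$ contains $e_{da}(J_1)$ for the ideal $J_1:=JYJ$. Every other position is reached from $(d,a)$ by at most two moves of each kind. Hence $H\supseteq\EL_3(J')$ for $J':=J^2J_1J^2$. This ideal is nonzero because $R$ is prime.
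\end{proof}

\begin{cornr}
Every nontrivial subnormal subgroup of a finite-index subgroup of $\Gamma$ contains $\EL_3(R,J)$ for some nonzero ideal $J$ of $R$.
\label{cor:subnormal}
\end{cornr}

\begin{proof}
Since $\Gamma$ is infinite, a finite-index subgroup contains a nontrivial normal subgroup of $\Gamma$. By Theorem \ref{thm:extract}, it contains $\EL_3(J_0)$ for some nonzero ideal $J_0$. Applying Theorem \ref{thm:extract} to each successive term of a subnormal series, we find that the given subgroup contains $\EL_3(J')$ for some nonzero ideal $J'$. By Lemma \ref{lem:index}(i) it contains $\EL_3(R,J)$ for $J:=(J')^2$, and $J\neq0$ because $R$ is prime.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:fg} and Theorem \ref{thm:ejz}, the group $\Gamma=\EL_3(R)$ is finitely generated and has property (T). Let $\varphi:\Gamma\to\Gamma$ be given by applying $\theta$ to each entry. It is injective, and by Proposition \ref{prop:theta},
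$$\Gamma_k=\varphi^k(\Gamma)=\EL_3(R_k).$$
The subgroup $\Gamma_1$ is proper, since it does not contain $e_{12}(Y)$ for $Y\in R\setminus R_1$. The annihilator of the finite left $R$-module $R/\cI_1$ is an ideal of finite index in $R$, and it is contained in $R_1$. So $\Gamma_1$ has finite index in $\Gamma$ by Lemma \ref{lem:index}(ii).

Part (i) follows from Corollary \ref{cor:subnormal} and Lemma \ref{lem:level}.

For (ii), let $N$ be a nontrivial normal subgroup. By Corollary \ref{cor:subnormal}, $N\supseteq\EL_3(J)$ for some nonzero ideal $J$. Let $m$ be as in Proposition \ref{prop:ideals}(ii). For every $k$, the group $N\Gamma_k$ contains all the matrices $e_{ij}(Y)$ with $Y\in J+R_k$, and hence it contains $\Gamma_m$. Therefore $N\Gamma_k=N\Gamma_m$ for all $k\geq m$.

For (iii), let $H/K$ be a section. Suppose first that $K\neq1$. By Corollary \ref{cor:subnormal}, $K$ contains a nontrivial normal subgroup $N$ of $\Gamma$. Then
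$$[H:K(H\cap\Gamma_k)]\leq[H:N(H\cap\Gamma_k)]=[H:H\cap N\Gamma_k]\leq[\Gamma:N\Gamma_k].$$
The right-hand side is bounded by (ii), so $H/K$ does not carry the chain. Nor does the trivial section. Suppose finally that $K=1$ and $H\neq1$. Then $H$ contains a nontrivial normal subgroup $N$ of $\Gamma$, and
$$[H:H\cap\Gamma_k]\geq[N:N\cap\Gamma_k]=\frac{[\Gamma:\Gamma_k]}{[\Gamma:N\Gamma_k]}\longrightarrow\infty.$$
This proves (iii).

By (i) and (iii), every section that carries the chain contains a nonabelian free group, and so is not amenable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quotient}]
If $N$ is the core, then $N\Gamma_k=\Gamma_k$ is not eventually constant. So $N=1$ by Theorem \ref{thm:main}(ii).

Now suppose that $\varphi$ induces an injective endomorphism $\bar\varphi$ of $\Gamma/N$, where $N\neq1$. The image of $\bar\varphi^k$ is $N\Gamma_k/N$, so $\bar\varphi^{k+1}$ and $\bar\varphi^k$ have the same image for large $k$. As $\bar\varphi^k$ is injective, $\bar\varphi$ is surjective. Thus the only quotient on which $\varphi$ induces a proper self-embedding is $\Gamma$ itself. By Theorem \ref{thm:main}(i), $\Gamma$ has no nontrivial nilpotent normal subgroup.
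\end{proof}

For the last corollary we use the Baire category argument of Nekrashevych and Pete \cite{NP11}.

\begin{proof}[Proof of Corollary \ref{cor:scale}]
In view of Theorem \ref{thm:main}(i), we only need to show that $\Gamma$ is scale-invariant. Consider its action on the compact metrizable space $X:=\varprojlim\Gamma/\Gamma_k$. The kernel of this action is the core, which is trivial.

The cosets $g\Gamma_k$ define a basis of open subsets of $X$. The pointwise stabilizer of the set defined by $g\Gamma_k$ is conjugate to the core of the chain $(\Gamma_j)_{j\geq k}$ in the group $\Gamma_k$. This is the image under $\varphi^k$ of the core of \eqref{eq:chain}, so it is trivial. Hence the fixed set of each nontrivial element of $\Gamma$ is closed and nowhere dense. Since $\Gamma$ is countable, some point $(g_k\Gamma_k)_k\in X$ has trivial stabilizer. The groups $g_k\Gamma_kg_k^{-1}$ then form a descending chain of finite-index copies of $\Gamma$ with trivial intersection.
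\end{proof}

\begin{rmknr}
We justify two statements from the introduction. First, $BE_{22}\subseteq R_k$ for all $k$, so $\bigcap_k\Gamma_k$ contains the infinite group $e_{12}(BE_{22})$. Second, consider the image of $\Gamma$ in $\GL_6(B/z^2B)$. Its elements that are congruent to the identity modulo $z$ form an abelian normal subgroup. This subgroup is infinite, because it contains the image of $e_{12}(zBE_{22})$. By Theorem \ref{thm:main}(iii), it does not carry the chain.
\label{rmk:quot}
\end{rmknr}

\end{document}
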